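\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lipc}{\operatorname{Lip}_c}
\newcommand{\capp}{\operatorname{cap}_p}

\begin{document}

\title[Hardy--Sobolev inequalities in arbitrary open sets]
{Hardy--Sobolev inequalities and quasiadditivity \\ of capacity in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

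\begin{abstract}
Let $\Omega$ be an arbitrary open set in $\R^n$, or in a complete unbounded metric space with a doubling measure and a Poincar\'e inequality. We characterize the measures $\nu$ such that $\|u\|_{L^q(\nu)}\le C\|\nabla u\|_{L^p}$ for all $u$ with compact support in $\Omega$. The trace theorems of Adams and of Kerman and Sawyer, as well as Wolff's inequality, hold in $\Omega$ once each ball is replaced by the part of it where the Wiener integral of the complement is bounded. We also prove that every open set has a Whitney-type decomposition with respect to which the relative capacity is quasiadditive.
\end{abstract}

\subjclass[2020]{26D10, 31C15, 31E05, 46E35}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be an open set, let $1<p<\infty$ and $0<q<\infty$, and let $\nu$ be a $\sigma$-finite Borel measure on $\Omega$. We write $H_q(\nu,\Omega)\in[0,\infty]$ for the least constant $C$ in the Hardy--Sobolev inequality
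\begin{equation}\label{e.HS}
\biggl(\int_\Omega |u|^q\,d\nu\biggr)^{\frac1q}\le C\biggl(\int_\Omega|\nabla u|^p\,dx\biggr)^{\frac1p},
\end{equation}
where $u$ ranges over the Lipschitz functions with compact support in $\Omega$. The choice $d\nu=d(x,\Omega^c)^{\frac qp(n-p)-n}\,dx$ gives the $(q,p,0)$-Hardy--Sobolev inequality of \cite{ILV,LV}.

For $q\ge p$, Maz'ya \cite{Mazya} showed that \eqref{e.HS} is equivalent to the bound $\nu(K)\le C\capp(K,\Omega)^{q/p}$ for all compact $K\subset\Omega$. In $\Omega=\R^n$ there are explicit criteria which avoid arbitrary compact sets. They are due to Adams \cite{Adams} for $q>p$, to Kerman and Sawyer \cite{KS} and Maz'ya and Verbitsky \cite{MV} for $q=p$, and to Hedberg and Wolff \cite{HW} for $q=1$. Such criteria can be transferred to $\Omega$ if the relative capacity is quasiadditive with respect to Whitney covers. However, by Lehrb\"ack and Shanmugalingam \cite{LS} and by Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite{ILV}, quasiadditivity is itself equivalent to a Hardy or Hardy--Sobolev inequality with distance weights, and it fails in many open sets.

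In this paper we obtain explicit criteria, and quasiadditivity, in every open set. The complement enters only through its Wiener integral
\[
W(x,r)=\int_0^r\biggl(\frac{\capp(\overline B(x,t)\setminus\Omega,B(x,2t))}{t^{n-p}}\biggr)^{\frac1{p-1}}\frac{dt}t
\]
and the sets
\[
\Omega_r=\{x\in\Omega: W(x,r)\le1\},\qquad r>0.
\]
The results are proved in metric spaces and for all $1<p<\infty$, but they are simplest to state in $\R^n$ with $p<n$. Below $p'=p/(p-1)$, and $Q$ and $Q'$ belong to a fixed dyadic grid of half-open cubes whose diameters are powers of $2$.

\begin{thm}\label{t.intro}
Let $1<p<n$ and let $\Omega\subset\R^n$ be any open set. The following estimates hold for every $\nu$, with constants depending only on $n$, $p$ and $q$.
\begin{enumerate}
\item If $p<q<\infty$, then
\[
H_q(\nu,\Omega)^q\approx\sup_{x\in\R^n,\ r>0}\frac{\nu(B(x,r)\cap\Omega_r)}{r^{\frac qp(n-p)}}.
\]
\item If $q=p$, then
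\[
H_p(\nu,\Omega)^{p'}\approx\sup_{Q}\,\sup_{R\ge\diam Q}\frac1{\nu(Q\cap\Omega_R)}\sum_{Q'\subset Q}\frac{\nu(Q'\cap\Omega_R)^{p'}}{(\diam Q')^{\frac{n-p}{p-1}}}.
\]
\item If $q=1$, then
\[
H_1(\nu,\Omega)^{p'}\approx\int_0^\infty\int_{\Omega_r}\biggl(\frac{\nu(B(x,r)\cap\Omega_r)}{r^{n-p}}\biggr)^{\frac1{p-1}}d\nu(x)\,\frac{dr}r.
\]
\end{enumerate}
\end{thm}

Here and later $0/0=0$ and $\infty/\infty=\infty$. For $\Omega=\R^n$ we have $\Omega_r=\R^n$, and the three statements reduce to the classical theorems. Part (iii) is Wolff's inequality in $\Omega$. It gives a two-sided estimate for the energy of the solution of $-\Delta_pu=\nu$ with zero boundary values. Parts (i) and (ii) rest on the following decomposition.

\begin{thm}\label{t.intro_qadd}
Let $1<p<n$. Every open set $\Omega\subset\R^n$ has a countable Borel partition $\{U_i\}$ such that
\[
\capp(E,\Omega)\approx\sum_i\capp(E\cap U_i,\Omega)\approx\sum_i\capp(E\cap U_i,\R^n)
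\]
for all Borel sets $E\subset\Omega$. Moreover, for all $0<q<\infty$ and all $\nu$,
\[
H_q(\nu,\Omega)\approx\bigl\|\bigl(H_q(\nu|_{U_i},\R^n)\bigr)_i\bigr\|_{\ell^\tau},\qquad \tfrac1\tau=\max\bigl\{0,\tfrac1q-\tfrac1p\bigr\}.
\]
The constants depend only on $n$, $p$ and $q$.
\end{thm}

Thus every inequality of the form \eqref{e.HS} reduces to the whole space. For $1<q<p$, for instance, one can apply the theorem of Cascante, Ortega and Verbitsky \cite{COV} to each $\nu|_{U_i}$.

For distance weights, the known sufficient conditions ask the complement to be thick, or thin, or to consist of parts of these two kinds; see \cite{Lehrback,LV}. For $q>p$ we obtain a single condition which is both necessary and sufficient, and we deduce that the inequality improves itself in $q$.

\begin{coro}\label{c.intro}
Let $1<p<n$ and $p<q\le p^*=\frac{np}{n-p}$, and put $\alpha=\frac qp(n-p)$. The $(q,p,0)$-Hardy--Sobolev inequality holds in an open set $\Omega\subsetneq\R^n$ if and only if
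\begin{equation}\label{e.aikawa}
\int_{B(x,r)\cap\Omega_r}d(y,\Omega^c)^{\alpha-n}\,dy\le Cr^\alpha\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
The set of $q\in(p,p^*]$ for which it holds is $(q_0,p^*)\cup\{p^*\}$ for some $q_0\in[p,p^*]$.
\end{coro}

By \cite[Theorem~1.1]{ILV}, condition \eqref{e.aikawa} also characterizes the open sets in which $\capp(\,\cdot\,,\Omega)^{q/p}$ is quasiadditive with respect to ordinary Whitney covers.

Quasiadditivity for Whitney decompositions goes back to Aikawa \cite{Aikawa}, and \eqref{e.aikawa} with $\Omega$ in place of $\Omega_r$ is his condition. For $p=2$ there are criteria in terms of the Green function; see for instance \cite{Carron}. The closest results for arbitrary open sets known to us are two recent ones. Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ} proved a Hardy inequality with the capacitary distance for $p=2$, answering a question of Maz'ya. Hara \cite{Hara} proved, for all $1<p<\infty$, a Hardy inequality whose weight is an integral of the capacity density over all scales. These theorems exhibit particular Hardy weights in each open set, whereas Theorem~\ref{t.intro} describes all admissible measures.

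The main step is Theorem~\ref{t.main}. It says that functions with compact support in $\Omega$ have the same size as dyadic potentials which are truncated, at each point, at the scale where the Wiener integral becomes comparable to one. Its proof uses a sequence of measures on the complement. The construction of these measures imitates the recursive formula for capacities on trees \cite{ARSW}, and sequences of Frostman-type measures have been used in trace theory by Tyulenev and Vodop'yanov \cite{TV}. We also use Maz'ya's truncation method and the standard proof of the dyadic Carleson embedding theorem.

Since we work in metric spaces, the gradient may carry any $p$-admissible weight. We do not treat the non-admissible distance weights that are allowed in \cite{ILV}, nor the case $p=1$.

The paper is organized as follows. Section~\ref{s.prel} contains the background, and the measures are constructed in Section~\ref{s.measures}. In Section~\ref{s.pot} we prove Theorem~\ref{t.main} and Wolff's inequality. Quasiadditivity and the testing conditions are established in Section~\ref{s.qadd}. In Section~\ref{s.special} we return to $\R^n$ and give examples.

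The letters $C$ and $c$ stand for positive constants that may vary from line to line, and $\chi_E$ is the characteristic function of $E$.

\section{Preliminaries}\label{s.prel}

\subsection{Standing assumptions}
Throughout, $1<p<\infty$ and $X=(X,d,\mu)$ is a complete unbounded metric space with a doubling Borel measure $\mu$, positive and finite on balls. We assume that $X$ supports a $(1,p)$-Poincar\'e inequality. Constants depend only on $p$, on the doubling and Poincar\'e constants, and on the parameters $q$, $\kappa$ and $A$ when these are present.

We write $\Lipc(\Omega)$ for the Lipschitz functions on $X$ with compact support in an open set $\Omega$. The minimal $p$-weak upper gradient of $u$ is denoted by $g_u$; in $\R^n$ it equals $|\nabla u|$. Norms $\|\cdot\|_p$ are taken in $L^p(X,\mu)$.

The following facts can be found in \cite[Chapters~2--5]{BB}. Closed bounded sets are compact. Any $x,y\in X$ can be joined by a curve of length at most $Cd(x,y)$. The noncentered maximal operator $\mathcal M$ is bounded on $L^t(X)$ for $t>1$. There is $\theta>0$ such that
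\begin{equation}\label{e.reverse}
\mu(B(x,r))\le C(r/R)^\theta\mu(B(x,R)),\qquad 0<r\le R,
\end{equation}
and
\begin{equation}\label{e.friedrichs}
\|u\|_p\le Cr\|g_u\|_p,\qquad u\in\Lipc(B(x,r)).
\end{equation}
By the theorem of Keith and Zhong \cite{KZ}, there are $1\le s<p$ and $\lambda\ge1$ such that
\begin{equation}\label{e.poincare}
\fint_B|u-u_B|\,d\mu\le Cr\biggl(\fint_{\lambda B}g_u^s\,d\mu\biggr)^{\frac1s}
\end{equation}
for all Lipschitz $u$ and all balls $B$ of radius $r$.

\subsection{Capacity and the Wiener integral}
Let $\Omega\subset X$ be open; we allow $\Omega=X$. For compact $K\subset\Omega$, let $\capp(K,\Omega)$ be the infimum of $\|g_u\|_p^p$ over $u\in\Lipc(\Omega)$ with $u\ge1$ on $K$. The capacity of a Borel set is the supremum of the capacities of its compact subsets.

For a $\sigma$-finite Borel measure $\nu$ on $\Omega$, define $H_q(\nu,\Omega)$ as in \eqref{e.HS}, with $\|g_u\|_p$ on the right. For every Borel set $E\subset\Omega$,
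\begin{equation}\label{e.dual}
\capp(E,\Omega)^{1-p'}=\inf\{H_1(\nu,\Omega)^{p'}:\nu(E)=\nu(\Omega)=1\}.
\end{equation}
For compact $E$ this is the minimax theorem \cite[Theorem~2.4.1]{AH}, applied to $\int u\,d\nu$ on the probability measures on $E$ and the convex set $\{u\in\Lipc(\Omega):u\ge0,\ \|g_u\|_p\le1\}$. The general case follows by inner regularity of finite measures.

Put $F=X\setminus\Omega$ and $\overline B(x,t)=\{y:d(x,y)\le t\}$, and define
\[
\omega(x,t)=\biggl(\frac{t^p\capp(F\cap\overline B(x,t),B(x,2t))}{\mu(B(x,t))}\biggr)^{\frac1{p-1}},\qquad W(x,r)=\int_0^r\omega(x,t)\,\frac{dt}t .
\]
Then $\omega\le C$, and $\omega(x,t)=0$ for $t<d(x,F)$. A test function for $(x,t)$, multiplied by $1+\varepsilon$, is a test function for all nearby pairs. Hence $\omega$ is upper semicontinuous and $W$ is Borel. We fix an arbitrary number $\kappa>0$ and set
\[
\Omega_r=\{x\in\Omega:W(x,r)\le\kappa\}.
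\]

\subsection{Dyadic cubes and sequences}
For $k\in\Z$, let $B_k(x)=B(x,2^{-k})$ and $m_k(x)=2^{kp}\mu(B_k(x))$. Fix nested countable Borel partitions $\D_k$ of $X$, $k\in\Z$, such that each $Q\in\D_k$ contains a ball of radius $c2^{-k}$ and $d(x,y)<2^{-k}$ for all $x,y\in Q$. Such partitions are obtained from \cite[Theorem~2.1]{KRS} with ratio $1/4$, by listing each generation twice and shifting the indices.

Cubes of different generations are regarded as different, and an inclusion $Q'\subset Q$ between cubes means that $Q'$ is $Q$ or a descendant of $Q$. The parent of $Q$ is $\widehat Q$, and $Q_k(x)$ is the cube in $\D_k$ containing $x$. For $Q\in\D_k$ put $\ell(Q)=2^{-k}$ and $m(Q)=\ell(Q)^{-p}\mu(Q)$. By doubling, a ball of radius $C2^{-k}$ centered at $x$ meets a bounded number of cubes $Q\in\D_k$, and each of them has $m(Q)\approx m_k(x)$.

A \emph{sequence} is a family $a=(a_Q)$ of nonnegative numbers indexed by all cubes. We write
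\[
a_k(x)=a_{Q_k(x)},\qquad \|a\|=\Bigl(\sum_Qm(Q)a_Q^p\Bigr)^{\frac1p}.
\]
The next lemma passes from functions to sequences.

\begin{lemma}\label{l.sequence}
Let $u\in\Lipc(X)$. There is a sequence $e$ with $\|e\|\le C\|g_u\|_p$ whose tails $T_k=\sum_{i\ge k}e_i$ tend to zero uniformly as $k\to\infty$ and have the following property. If $B$ is a ball of radius $2^{-k}$, $x\in B$ and $|u(x)-u_B|\ge\frac12$, then $T_k(x)\ge1$.
\end{lemma}

\begin{proof}
Let $G=C_0(\mathcal Mg_u^s)^{1/s}$ and $G_Q=\inf_QG$. Then $G$ is bounded, $\|G\|_p\le CC_0\|g_u\|_p$, and $G_k(x)=G_{Q_k(x)}$ is nondecreasing in $k$. Let $x$ belong to a ball $B$ of radius $2^{-k}$. We telescope along the balls $B_{i-1}(x)\supset Q_i(x)$, $i\ge k$, and use \eqref{e.poincare}. If $C_0$ is large enough, this gives
\[
|u(x)-u_B|\le\frac14\sum_{i\ge k}2^{-i}G_i(x)=\frac12\Bigl(2^{-k}G_k(x)+\sum_{i>k}2^{-i}\bigl(G_i(x)-G_{i-1}(x)\bigr)\Bigr).
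\]
If the left-hand side is at least $\frac12$, then so is one of the two terms in the parentheses. Hence the required property holds for
\[
e_Q=2\ell(Q)(G_Q-G_{\widehat Q})+\chi_{[1/2,\infty)}(\ell(Q)G_Q).
\]
The tails tend to zero uniformly because $G$ is bounded. Finally,
\[
\|e\|^p\le C\int_X\sum_k(G_k-G_{k-1})^p\,d\mu+C\sum_k2^{kp}\mu(\{G\ge2^{k-1}\})\le C\|G\|_p^p.\qedhere
\]
\end{proof}

To pass from sequences to functions we use curves. For a finitely supported sequence $a$, the function $f_a=\sup_k2^ka_k$ is bounded and Borel, and $\|f_a\|_p\le\|a\|$. A rectifiable curve $\gamma$ from $x$ to a point outside $B_j(x)$ has length at least $2^{-k-1}$ in $B_k(x)\setminus B_{k+1}(x)$, for every $k\ge j$. Therefore
\begin{equation}\label{e.curve}
\int_\gamma f_a\,ds\ge\frac12\sum_{k\ge j}\inf_{B_k(x)}a_k.
\end{equation}
For a bounded Borel function $f\ge0$ and a nonempty set $\Gamma$, let $d_f(x,\Gamma)$ be the infimum of $\int_\gamma f\,ds$ over rectifiable curves from $x$ to $\Gamma$. This function of $x$ is Lipschitz, vanishes on $\Gamma$, and has $f$ as an upper gradient.

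\section{Frostman-type measures on the complement}\label{s.measures}

Let $\Omega\subset X$ be open, let $F=X\setminus\Omega$, and fix $N\in\Z$. The objects in this section depend on $N$, but the constants do not. Let $Z$ be a maximal subset of $F$ whose points are at mutual distances at least $2^{-N}$, and put
\[
\sigma_{N+1}=\sum_{z\in Z}m_N(z)\,\delta_z.
\]
For $k=N,N-1,\dots$ define recursively
\[
b_k(x)=\biggl(\frac{\sigma_{k+1}(B_k(x))}{m_k(x)}\biggr)^{\frac1{p-1}},\qquad d\sigma_k=(1+b_k)^{1-p}\,d\sigma_{k+1}.
\]
All these measures are carried by $Z$, and $b_k>0$ on $Z$. With $\pi_{N+1}=1$ and $\pi_k=\prod_{i=k}^N(1+b_i)$ we have
\[
d\sigma_k=\pi_k^{1-p}\,d\sigma_{N+1},\qquad \pi_k-\pi_{k+1}=b_k\pi_{k+1}.
\]

\begin{lemma}\label{l.basic}
The following assertions hold for $k\le N$.
\begin{enumerate}
\item $\int_Qb_k^{1-p}\,d\sigma_{k+1}\le Cm(Q)$ for every $Q\in\D_k$.
\item $b_k\le C$ in $X$, and $b_N\ge c_0>0$ in $F$. In particular, $\sigma_k\le\sigma_{k+1}\le C\sigma_k$ and $\pi_{k+1}\le\pi_k\le C\pi_{k+1}$.
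\item If $l\in\{1,2\}$ and $d(x,y)\le(2^l-1)2^{-k}$, then $b_k(x)\le Cb_{k-l}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in Q$, then $Q\subset B_k(z)$, so $b_k(z)^{p-1}\ge c\,\sigma_{k+1}(Q)/m(Q)$. This gives (i). The bounds for $b_N$ follow from doubling and the choice of $Z$. If $k<N$ and $Q\in\D_{k+1}$, then $\sigma_{k+1}(Q)\le\int_Qb_{k+1}^{1-p}\,d\sigma_{k+2}\le Cm(Q)$ by (i). Covering $B_k(x)$ by such cubes gives $b_k(x)\le C$. In (iii) we have $B_k(x)\subset B_{k-l}(y)$, and the claim follows from (ii) and doubling.
\end{proof}

The recursion is chosen so that the following estimate reduces, at each point of $Z$, to the two classical Hardy inequalities on the half-line.

\begin{lemma}\label{l.hardy}
Let $a$ be a sequence, and for $k\le N$ put
\[
\phi_k=\sum_{i=k}^Na_i,\qquad\psi_k=\pi_k\sum_{i\le k}\frac{a_i}{\pi_i}.
\]
Then
\[
\sup_{k\le N}\int\phi_k^p\,d\sigma_k+\sum_{k\le N}\int b_k(\phi_k^p+\psi_k^p)\,d\sigma_k\le C\|a\|^p.
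\]
\end{lemma}

\begin{proof}
Fix $z\in Z$ and evaluate all functions at $z$. Define $\vartheta$ on $(0,\infty)$ to be $a_i/(\pi_i-\pi_{i+1})$ on $(\pi_{i+1},\pi_i]$, $i\le N$, and zero elsewhere. Then $\phi_k=\int_0^{\pi_k}\vartheta$, so H\"older's inequality gives $\pi_k^{1-p}\phi_k^p\le\int_0^\infty\vartheta^p$. For $t\in(\pi_{k+1},\pi_k]$, Lemma~\ref{l.basic}(ii) gives
\[
\frac{\phi_k}{\pi_k}\le\frac1t\int_0^{Ct}\vartheta(r)\,dr,\qquad\frac{\psi_k}{\pi_k}\le\int_{t/C}^\infty\vartheta(r)\,\frac{dr}r.
\]
Both right-hand sides have norm at most $C\|\vartheta\|_{L^p(0,\infty)}$ in $L^p(0,\infty)$, by Hardy's inequalities. Since $b_k\pi_k\le C(\pi_k-\pi_{k+1})$, we get
\[
\sum_{k\le N}b_k\pi_k^{1-p}(\phi_k^p+\psi_k^p)\le C\int_0^\infty\vartheta^p\,dr=C\sum_{i\le N}a_i^pb_i^{1-p}\pi_{i+1}^{1-p}.
\]
Now integrate with respect to $\sigma_{N+1}$. By Lemma~\ref{l.basic}(i), the integral of the last sum is $\sum_{i\le N}\int a_i^pb_i^{1-p}\,d\sigma_{i+1}\le C\|a\|^p$.
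\end{proof}

The next two lemmas turn such estimates on $Z$ into estimates in $X$.

\begin{lemma}\label{l.spread}
Let $\phi_k\colon Z\to[0,\infty)$, $k<N$, be any functions, and put $\Phi=\sum_{k<N}\int b_k\phi_k^p\,d\sigma_k$. If $\Phi<\infty$, there is a sequence $\xi$ such that $\|\xi\|^p\le C\Phi$ and
\[
\inf_{B_k(y)}\xi_k\ge b_k(y)\inf_{Z\cap B_k(y)}\phi_{k-1}\qquad\text{for all }y\in X,\ k\le N.
\]
The right-hand side is read as zero if $Z\cap B_k(y)=\emptyset$. If $\phi_k(z)\ne0$ for only finitely many pairs $(k,z)$, then $\xi$ is finitely supported.
\end{lemma}

\begin{proof}
For $Q\in\D_k$ with $k\le N$, let $\xi_Q$ be the supremum of the right-hand side over all $y$ such that $B_k(y)$ meets $Q$. Put $\xi_Q=0$ in the later generations. For such $y$, Lemma~\ref{l.basic} gives
\[
m(Q)b_k(y)^p\le Cb_k(y)\,\sigma_{k+1}(B_k(y))\le C\int_{B_k(y)}b_{k-1}\,d\sigma_{k-1}.
\]
Hence $m(Q)\xi_Q^p\le C\int_{Q^*}b_{k-1}\phi_{k-1}^p\,d\sigma_{k-1}$, where $Q^*$ is the $2^{1-k}$-neighborhood of $Q$. The sets $Q^*$, $Q\in\D_k$, have bounded overlap, and the claims follow.
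\end{proof}

\begin{lemma}\label{l.barrier}
In Lemma~\ref{l.spread}, assume that $\phi_k(z)\ne0$ for only finitely many pairs $(k,z)$ and that $\phi_k/\pi_k$ is nondecreasing in $k$. Then there is a bounded Borel function $f\ge0$ with $\|f\|_p^p\le C\Phi$ such that
\[
\int_\gamma f\,ds\ge\inf_{Z\cap B_j(z)}\phi_{j-1}
\]
whenever $z\in F$, $j\le N$, and $\gamma$ is a rectifiable curve from $z$ to a point outside $B_j(z)$.
\end{lemma}

\begin{proof}
Since $b_N(z)\ge c_0$, there is a first index $M\in\{j,\dots,N\}$ with $\sum_{k=j}^Mb_k(z)\ge c_0$. Let $j\le k\le M$ and $z'\in Z\cap B_k(z)$. By Lemma~\ref{l.basic} and the minimality of $M$,
\[
\log\frac{\pi_{j-1}(z')}{\pi_{k-1}(z')}\le\sum_{i=j-1}^{k-2}b_i(z')\le C\sum_{i=j-1}^{k-2}b_{i-1}(z)\le C.
\]
Thus $\phi_{k-1}(z')\ge c\,\phi_{j-1}(z')$. With $\xi$ as in Lemma~\ref{l.spread}, inequality \eqref{e.curve} gives
\[
\int_\gamma f_\xi\,ds\ge c\sum_{k=j}^Mb_k(z)\inf_{Z\cap B_j(z)}\phi_{j-1}\ge cc_0\inf_{Z\cap B_j(z)}\phi_{j-1}.
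\]
So we can take $f=Cf_\xi$.
\end{proof}

We can now show that $b_k$ is a substitute for the Wiener density.

\begin{lemma}\label{l.compare}
Let $x\in X$ and $k\in\Z$.
\begin{enumerate}
\item If $k\le N-3$ and $2^{-k-2}\le t<2^{-k-1}$, then $\omega(x,t)\le Cb_k(x)$.
\item If $2^{-k}\le t\le2^{1-k}$, then $\limsup_{N\to\infty}b_k(x)\le C\omega(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=F\cap\overline B(x,t)$. If $K=\emptyset$, both claims are trivial, so assume $K\neq\emptyset$.

(i) Let $j=k+3$. Define $\phi_i=\pi_i/\pi_{j-1}$ on $Z\cap B_k(x)$ for $j-1\le i<N$, and $\phi_i=0$ otherwise. Since $\sum_{i=j-1}^Nb_i\pi_i\le C\pi_{j-1}$, we have
\[
\Phi\le C\sigma_{j-1}(B_k(x))\le Cb_k(x)^{p-1}m_k(x).
\]
Let $f$ be given by Lemma~\ref{l.barrier}. If $z\in K$, then $B_j(z)\subset B_k(x)$. Since $2^{-j}\le t/2$, every rectifiable curve from $z$ to $X\setminus B(x,3t/2)$ therefore has $\int_\gamma f\,ds\ge1$. Thus $(1-d_f(\,\cdot\,,K))_+$ is a test function for $\capp(K,B(x,2t))$, and this capacity is at most $C\Phi$.

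(ii) Let $0\le u\le1$ be a test function for $\capp(K,B(x,2t))$, and let $e$ and $T_i$ be as in Lemma~\ref{l.sequence}. By \eqref{e.reverse}, there is an integer $0\le l\le C$ such that the mean of $u$ over $B_{k-l}(x)$ is at most $\frac12$. Hence $T_{k-l}\ge1$ on $K$. For large $N$ we have $T_{N+1}\le\frac12$, and then $\sum_{i=k-l}^Ne_i\ge\frac12$ on $Z\cap B_k(x)$. Lemma~\ref{l.hardy} gives
\[
\sigma_{k+1}(B_k(x))\le C\sigma_{k-l}(B_k(x))\le C\|g_u\|_p^p.
\]
Let $N\to\infty$ and take the infimum over $u$.
\end{proof}

\section{Truncated potentials and Wolff's inequality}\label{s.pot}

Let $U\subset\Omega$ be a Borel set. We call a Borel function $\varrho\colon U\to(0,\infty]$ a \emph{Wiener radius} for $\Omega$, with constant $A\ge1$, if for every $x\in U$
\[
W(x,\varrho(x))\le A,\qquad\text{and}\qquad W(x,A\varrho(x))\ge1/A\ \text{ if }\varrho(x)<\infty.
\]
The basic example is $\rho(x)=\sup\{r:W(x,r)\le\kappa\}$, $x\in\Omega$, for which $\{\rho\ge r\}=\Omega_r$. The \emph{truncated potential} of a sequence $a$ is
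\[
P_\varrho a(x)=\sum_{k:\ 2^{-k}\le\varrho(x)}a_k(x),\qquad x\in U.
\]

\begin{thm}\label{t.main}
Let $\Omega\subset X$ be open and let $\varrho$ be a Wiener radius on $U\subset\Omega$.
\begin{enumerate}
\item For every $u\in\Lipc(\Omega)$ there is a sequence $a$ such that $\|a\|\le C\|g_u\|_p$ and $|u|\le P_\varrho a$ in $U$.
\item For every finitely supported sequence $a$ there are nonnegative $u_N\in\Lipc(\Omega)$ such that $\|g_{u_N}\|_p\le C\|a\|$ and $P_\varrho a\le\liminf_{N\to\infty}u_N$ in $U$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) First let $v\in\Lipc(\Omega)$ with $0\le v\le1$. We find a sequence $a$ with $\|a\|\le C\|g_v\|_p$ and $P_\varrho a\ge1$ on $U\cap\{v=1\}$.

Let $e$ and $T_k$ be given by Lemma~\ref{l.sequence} for $v$. Choose $N$ so that $T_{N+1}\le\frac12$ and $2^{1-N}\le\dist(\operatorname{supp}v,F)$. Apply Lemma~\ref{l.spread} to $\phi_k=\sum_{i=k}^Ne_i$. By Lemma~\ref{l.hardy}, the resulting sequence satisfies $\|\xi\|\le C\|g_v\|_p$.

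Let $x\in U$ and $v(x)=1$. If $\varrho(x)=\infty$, then $P_\varrho e(x)\ge1$, because $v_{B_k(x)}\to0$ as $k\to-\infty$. Otherwise choose $k$ with $2A\varrho(x)\le2^{-k}<4A\varrho(x)$, and suppose that $T_k(x)<1$. By Lemma~\ref{l.sequence}, $v_{B_i(x)}>\frac12$ for all $i\ge k$. Since $v=0$ on $Z$, the same lemma shows that $T_i\ge1$ on $Z\cap B_i(x)$. For $k\le i\le N$ it follows that $\phi_{i-1}\ge\frac12$ on this set, and so $\xi_i(x)\ge b_i(x)/2$. As $\omega(x,t)=0$ for $t<2^{1-N}$, Lemma~\ref{l.compare}(i) gives
\[
\frac1A\le W(x,2^{-k-1})\le C\sum_{i=k}^{N-3}b_i(x)\le C\sum_{i\ge k}\xi_i(x).
\]
In all cases, $a'=e+C\xi$ satisfies $P_{4A\varrho}a'(x)\ge1$. Let $l$ be the least integer with $2^l\ge4A$, and let $a_Q$ be the value of $a'$ at the $l$th ancestor of $Q$. Then $P_\varrho a\ge P_{4A\varrho}a'$ and $\|a\|=2^l\|a'\|$, as required.

For a general $u$, apply this to $v_j=\min\{1,(2^{-j}|u|-1)_+\}$, $j\in\Z$, and call the resulting sequences $a^{(j)}$. Put $a=\sup_j2^{j+2}a^{(j)}$. If $x\in U$ and $2^{j+1}\le|u(x)|<2^{j+2}$, then $P_\varrho a(x)\ge2^{j+2}$. Moreover $g_{v_j}\le2^{-j}g_u\chi_{\{2^j<|u|<2^{j+1}\}}$ almost everywhere, so
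\[
\|a\|^p\le C\sum_j2^{jp}\|g_{v_j}\|_p^p\le C\|g_u\|_p^p.
\]

(ii) Let $k_0$ be the first generation in which $a$ is nonzero. Choose a ball $B^0$ containing $B_{k_0}(x)$ for every $x$ in every cube $Q$ with $a_Q>0$, and put $\Gamma=F\cup(X\setminus B^0)$. For $Q\in\D_k$ define
\[
a_Q^*=\max\{a_{Q'}:Q'\in\D_k,\ \dist(Q,Q')\le2^{1-k}\}.
\]
Then $a^*$ is finitely supported and $\|a^*\|\le C\|a\|$. For a given $N$, apply Lemma~\ref{l.barrier} to the functions $\psi_k=\pi_k\sum_{i\le k}a_i^*/\pi_i$. By Lemma~\ref{l.hardy}, the resulting function $f$ satisfies $\|f\|_p\le C\|a\|$. Put $w_N=d_{f+f_{a^*}}(\,\cdot\,,\Gamma)$.

Fix $x\in U$ with $P_\varrho a(x)>0$. Let $k$ be the least integer such that $k\ge k_0$ and $2^{-k}\le\varrho(x)$, so that $P_\varrho a(x)=\sum_{i\ge k}a_i(x)$. Since $b_i(x)=0$ when $2^{-i}\le d(x,F)$, Lemma~\ref{l.compare}(ii) gives
\[
\limsup_{N\to\infty}\sum_{i=k+1}^Nb_i(x)\le CW(x,2^{-k})\le CA.
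\]
Together with Lemma~\ref{l.basic}(ii), this shows that for all sufficiently large $N$
\begin{equation}\label{e.largeN}
\sum_{i=k-2}^Nb_i(x)\le C\qquad\text{and}\qquad2^{-N}\le d(x,F).
\end{equation}
We claim that $w_N(x)\ge cP_\varrho a(x)$ for these $N$.

Let $\gamma$ be a rectifiable curve from $x$ to a point $z\in\Gamma$, and choose $j$ with $2^{-j}\le d(x,z)<2^{1-j}$. By \eqref{e.curve},
\[
\int_\gamma f_{a^*}\,ds\ge\frac12\sum_{i\ge j}a_i(x).
\]
This is enough if $j\le k$. If $j>k$, then $z\in B_{k_0}(x)\subset B^0$, so $z\in F$ and $j\le N$. Let $z'\in Z\cap B_j(z)$ and $k\le i<j$. Then $d(x,z')<3\cdot2^{-j}<2^{1-i}$, and hence $a_i^*(z')\ge a_i(x)$. By Lemma~\ref{l.basic}(iii) and \eqref{e.largeN},
\[
\log\frac{\pi_i(z')}{\pi_{j-1}(z')}\le\sum_{l=k}^{j-2}b_l(z')\le C\sum_{l=k}^{j-2}b_{l-2}(x)\le C.
\]
Therefore $\psi_{j-1}(z')\ge c\sum_{i=k}^{j-1}a_i(x)$. Lemma~\ref{l.barrier}, applied to the reversed curve, gives
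\[
\int_\gamma f\,ds\ge c\sum_{i=k}^{j-1}a_i(x).
\]
Adding the two estimates proves the claim.

The function $w_N$ is Lipschitz and vanishes on $F$ and outside $B^0$. Thus $u_N=(w_N/c-1/N)_+$, $N\ge1$, belongs to $\Lipc(\Omega)$ and has the required properties.
\end{proof}

Let $\nu$ be concentrated on $U$. Theorem~\ref{t.main}, Fatou's lemma and monotone convergence give
\begin{equation}\label{e.norm}
H_q(\nu,\Omega)\approx\sup\{\|P_\varrho a\|_{L^q(\nu)}:\|a\|\le1\},\qquad0<q<\infty.
\end{equation}
The case $q=1$ is Wolff's inequality.

\begin{thm}\label{t.wolff}
For every open set $\Omega\subset X$ and every $\sigma$-finite Borel measure $\nu$ on $\Omega$,
\begin{align*}
H_1(\nu,\Omega)^{p'}&\approx\sum_Qm(Q)^{1-p'}\nu(Q\cap\Omega_{\ell(Q)})^{p'}\\
&\approx\int_0^\infty\int_{\Omega_r}\biggl(\frac{r^p\,\nu(B(x,r)\cap\Omega_r)}{\mu(B(x,r))}\biggr)^{\frac1{p-1}}d\nu(x)\,\frac{dr}r.
\end{align*}
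\end{thm}

\begin{proof}
We have $\int P_\rho a\,d\nu=\sum_Qa_Q\,\nu(Q\cap\Omega_{\ell(Q)})$. The first estimate thus follows from \eqref{e.norm} and the duality of $\ell^p$ and $\ell^{p'}$.

For a measure $\eta$, let $D_k(\eta)=\sum_{Q\in\D_k}m(Q)^{1-p'}\eta(Q)^{p'}$. By doubling, $D_k(\eta)\approx D_{k-1}(\eta)$. For $2^{-k}\le r<2^{1-k}$ we also have
\[
\int\biggl(\frac{r^p\eta(B(x,r))}{\mu(B(x,r))}\biggr)^{p'-1}d\eta(x)\approx D_k(\eta).
\]
Here the lower bound holds because $Q_k(x)\subset B(x,r)$. For the upper bound, cover $B(x,r)$ by boundedly many cubes $Q'\in\D_k$ and use $\eta(Q)\eta(Q')^{p'-1}\le\eta(Q)^{p'}+\eta(Q')^{p'}$. Take $\eta=\nu|_{\Omega_r}$, note that $\Omega_{2^{1-k}}\subset\Omega_r\subset\Omega_{2^{-k}}$, and sum over $k$.
\end{proof}

\section{Quasiadditivity of capacity and Hardy--Sobolev inequalities}\label{s.qadd}

We begin by constructing the decomposition. For $Q\in\D_k$ let
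\[
\omega_Q=\sup\{\omega(y,t):y\in Q,\ 2^{-k-1}\le t<2^{-k}\}.
\]
If $x\in Q$ and $N\ge k+2$, then $\omega_Q\le Cb_{k-2}(x)$ by Lemmas~\ref{l.compare}(i) and~\ref{l.basic}(iii). Letting $N\to\infty$, we obtain from Lemma~\ref{l.compare}(ii) that
\begin{equation}\label{e.omegaQ}
\omega_Q\le C\omega(x,t)\qquad\text{for }x\in Q,\ 2^{2-k}\le t\le2^{3-k}.
\end{equation}
Joining each cube to its parent makes the set of cubes a forest. We may therefore choose real numbers $h(Q)$ such that $h(Q)=h(\widehat Q)+\omega_{\widehat Q}$ for all $Q$. For $x\in\Omega$ the limit $h(x)=\lim_{k\to\infty}h(Q_k(x))$ is finite and defines a Borel function. Since $h(x)-h(Q_k(x))=\sum_{i\ge k}\omega_{Q_i(x)}$, inequality \eqref{e.omegaQ} gives
\begin{equation}\label{e.clock}
W(x,2^{-k})\le h(x)-h(Q_k(x))\le CW(x,2^{3-k}).
\end{equation}

\begin{lemma}\label{l.pieces}
There are a countable Borel partition $\{U_i\}$ of $\Omega$ and numbers $r_i\in\{2^k:k\in\Z\}\cup\{\infty\}$ with the following properties, where $\mathcal F_i=\{Q:\ell(Q)\le r_i,\ Q\cap U_i\ne\emptyset\}$.
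\begin{enumerate}
\item The function $\varrho=\sum_ir_i\chi_{U_i}$ is a Wiener radius on $\Omega$, with constant depending only on $\kappa$ and the data, and $W(x,r_i)\le\kappa$ for $x\in U_i$.
\item Finitely many cubes in $\mathcal F_i$ are always contained in a single cube of $\mathcal F_i$. If $r_i<\infty$, then $U_i$ lies in one cube $Q$ with $\ell(Q)=r_i$.
\item Each cube belongs to at most two of the families $\mathcal F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=\kappa/2$. For $x\in\Omega$, let $j(x)$ be the integer with $j(x)\varepsilon\le h(x)<(j(x)+1)\varepsilon$, and let
\[
\mathcal C(x)=\{Q_k(x):h(Q_k(x))\ge(j(x)-1)\varepsilon\},\qquad\varrho(x)=\sup\{\ell(Q):Q\in\mathcal C(x)\}.
\]
Thus $\mathcal C(x)$ consists of the cubes $Q\ni x$ with $\ell(Q)\le\varrho(x)$. Call $x$ and $y$ equivalent if $j(x)=j(y)$ and the chains $\mathcal C(x)$ and $\mathcal C(y)$ share a cube. In that case the two chains coincide from that cube upwards. Hence this is an equivalence relation, $\varrho$ is constant on its classes, and (ii) holds for the classes $U_i$ and the values $r_i$ of $\varrho$ on them. The class of $x$ is the intersection of $\{y\in\Omega:j(y)=j(x)\}$ with the union of the cubes in $\mathcal C(x)$, so it is Borel.

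A class is determined by its value of $j$ together with any one cube $Q\in\mathcal F_i$, and $(j-1)\varepsilon\le h(Q)<(j+1)\varepsilon$. So there are countably many classes, and (iii) holds.

Finally, $h(x)-h(Q)<2\varepsilon$ for $Q\in\mathcal C(x)$, so $W(x,\varrho(x))\le\kappa$ by \eqref{e.clock}. If $\mathcal C(x)$ has a largest cube $Q$, then $h(x)-h(\widehat Q)>\varepsilon$, and \eqref{e.clock} gives $W(x,16\varrho(x))\ge c\varepsilon$.
\end{proof}

Choose $x_i\in U_i$ and let $V_i=B(x_i,2r_i)$, with $V_i=X$ if $r_i=\infty$. Then $U_i\subset B(x_i,r_i)$. The next theorem says that on $U_i$ the complement of $\Omega$ acts like the complement of $V_i$, and that different pieces do not interact.

\begin{thm}\label{t.qadd}
Let $\Omega\subset X$ be open, let $0<q<\infty$ and $\frac1\tau=\max\{0,\frac1q-\frac1p\}$. Then
\begin{equation}\label{e.local}
H_q(\nu,\Omega)\approx\bigl\|\bigl(H_q(\nu|_{U_i},V_i)\bigr)_i\bigr\|_{\ell^\tau}
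\end{equation}
for every $\sigma$-finite Borel measure $\nu$ on $\Omega$. For every Borel set $E\subset\Omega$,
\begin{equation}\label{e.qadd}
\capp(E,\Omega)\approx\sum_i\capp(E\cap U_i,V_i)\approx\sum_i\capp(E\cap U_i,\Omega).
\end{equation}
\end{thm}

\begin{proof}
The constant function $r_i$ on $U_i$ is a Wiener radius for the open set $V_i$, with a uniform constant. This is clear if $V_i=X$. Otherwise let $x\in U_i$. For $t<r_i$ the ball $\overline B(x,t)$ lies in $V_i$. For $t\ge Cr_i$ we have $\mu(\overline B(x,t)\setminus V_i)\ge\frac12\mu(B(x,t))$ by \eqref{e.reverse}, so by \eqref{e.friedrichs} the Wiener density of $X\setminus V_i$ at $(x,t)$ is at least $c$.

Thus \eqref{e.norm}, applied in $V_i$, gives $H_q(\nu|_{U_i},V_i)\approx K_i$, where
\begin{equation}\label{e.Ki}
K_i=\sup_{\|a\|\le1}\Bigl\|\sum_{Q\in\mathcal F_i}a_Q\chi_Q\Bigr\|_{L^q(\nu|_{U_i})}.
\end{equation}
Let $\varrho$ be as in Lemma~\ref{l.pieces}, so that $P_\varrho a=\sum_{Q\in\mathcal F_i}a_Q\chi_Q$ on $U_i$. If $\alpha_i$ is the norm of the restriction of $a$ to $\mathcal F_i$, then
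\[
\|P_\varrho a\|_{L^q(\nu)}^q\le\sum_iK_i^q\alpha_i^q\qquad\text{and}\qquad\sum_i\alpha_i^p\le2\|a\|^p.
\]
Conversely, given sequences $a^{(i)}$, the sequence $a=\sup_ia^{(i)}$ satisfies $\|a\|^p\le\sum_i\|a^{(i)}\|^p$ and $P_\varrho a\ge P_\varrho a^{(i)}$ for every $i$. Since
\[
\sup\Bigl\{\Bigl(\sum_iK_i^q\alpha_i^q\Bigr)^{\frac1q}:\sum_i\alpha_i^p\le1\Bigr\}=\|(K_i)_i\|_{\ell^\tau},
\]
estimate \eqref{e.local} follows from \eqref{e.norm}.

For \eqref{e.qadd}, take $q=1$, so that $\tau=p'$, and put $c_i=\capp(E\cap U_i,V_i)$. The probability measures on $E$ are the convex combinations $\sum_i\theta_i\nu_i$ of probability measures $\nu_i$ on the sets $E\cap U_i$. By \eqref{e.dual} and \eqref{e.local},
\[
\capp(E,\Omega)^{1-p'}\approx\inf\Bigl\{\sum_i\theta_i^{p'}c_i^{1-p'}:\theta_i\ge0,\ \sum_i\theta_i=1\Bigr\}=\Bigl(\sum_ic_i\Bigr)^{1-p'}.
\]
This is the first estimate in \eqref{e.qadd}. Applying it to $E\cap U_i$ gives $\capp(E\cap U_i,\Omega)\approx c_i$, and hence the second.
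\end{proof}

We now obtain the testing conditions. For $0<r\le R<\infty$ put
\[
I(x,r,R)=\int_r^{2R}\biggl(\frac{t^p}{\mu(B(x,t))}\biggr)^{\frac1{p-1}}\frac{dt}t .
\]

\begin{thm}\label{t.testing}
Let $\Omega\subset X$ be open and let $\nu$ be a $\sigma$-finite Borel measure on $\Omega$. If $p\le q<\infty$, then
\[
H_q(\nu,\Omega)\approx\mathcal T:=\sup_{Q}\,\sup_{R\ge\ell(Q)}\frac1{\nu(Q\cap\Omega_R)^{1/q'}}\Bigl(\sum_{Q'\subset Q}m(Q')^{1-p'}\nu(Q'\cap\Omega_R)^{p'}\Bigr)^{\frac1{p'}}.
\]
If $p<q<\infty$, then also
\[
H_q(\nu,\Omega)\approx\mathcal B:=\sup_{x\in X,\ 0<r\le R}\nu(B(x,r)\cap\Omega_R)^{\frac1q}\,I(x,r,R)^{\frac1{p'}}.
\]
\end{thm}

\begin{proof}
Write $H=H_q(\nu,\Omega)$. We show that $\mathcal T+\mathcal B\le CH$, that $H\le C\mathcal T$, and that $\mathcal T\le C\mathcal B$ if $q>p$.

Let $E\subset\Omega_R$ be a Borel set with $\nu(E)<\infty$. H\"older's inequality gives $H_1(\nu|_E,\Omega)\le H\nu(E)^{1/q'}$. By Theorem~\ref{t.wolff},
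\begin{equation}\label{e.necessary}
\sum_{\ell(Q)\le R}m(Q)^{1-p'}\nu(E\cap Q)^{p'}\le CH^{p'}\nu(E)^{p'/q'}.
\end{equation}
If $E\subset B(x,r)$ and $r/2\le2^{-k}\le R$, then $E$ meets boundedly many cubes in $\D_k$. These generations contribute at least $c\,\nu(E)^{p'}I(x,r,R)$ to the sum. Exhausting $B(x,r)\cap\Omega_R$ by such sets $E$, we get $\mathcal B\le CH$. In particular, if $H<\infty$ and $R\ge\ell(Q)$, then $\nu(Q\cap\Omega_R)<\infty$. Taking $E=Q\cap\Omega_R$ in \eqref{e.necessary} gives $\mathcal T\le CH$.

Next assume that $\mathcal T<\infty$. By Theorem~\ref{t.qadd} it suffices to prove $K_i\le C\mathcal T$, and in \eqref{e.Ki} we may take $a$ finitely supported in $\mathcal F_i$. By Lemma~\ref{l.pieces}, all cubes in the support lie in one cube $Q_0\in\mathcal F_i$, and $U_i\subset\Omega_R$ for $R=\ell(Q_0)$. Let $\eta=\nu|_{Q_0\cap\Omega_R}$, a finite measure. By duality, it is enough to show that
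\begin{equation}\label{e.carleson}
\sum_{Q\subset Q_0}m(Q)^{1-p'}\Bigl(\int_Q\varphi\,d\eta\Bigr)^{p'}\le C\mathcal T^{p'}\|\varphi\|_{L^{q'}(\eta)}^{p'},\qquad\varphi\ge0.
\end{equation}
For $j\in\Z$, let $O_j$ be the union of the cubes $Q\subset Q_0$ on which the $\eta$-mean of $\varphi$ exceeds $2^j$. We apply the definition of $\mathcal T$ to the maximal such cubes and use $p'/q'\ge1$. This bounds the left-hand side of \eqref{e.carleson} by
\[
C\mathcal T^{p'}\sum_j2^{jp'}\eta(O_j)^{p'/q'}\le C\mathcal T^{p'}\Bigl(\sum_j2^{jq'}\eta(O_j)\Bigr)^{p'/q'}.
\]
The dyadic maximal operator of $\eta$ is bounded on $L^{q'}(\eta)$, so \eqref{e.carleson} follows.

Finally, let $q>p$ and $\mathcal B<\infty$. Fix $Q\in\D_j$ and $R\ge\ell(Q)$, and put $\eta=\nu|_{\Omega_R}$; then $\eta(Q)<\infty$. For $y\in Q$ and $k\ge j$ let $\zeta_k=\sum_{i=j}^km(Q_i(y))^{1-p'}$, and let $\zeta_{j-1}=0$. Then $\zeta_k\le CI(y,2^{-k},R)$, so that $\eta(Q_k(y))\le C\mathcal B^q\zeta_k^{-q/p'}$. Consequently,
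\begin{align*}
\sum_{Q'\subset Q}m(Q')^{1-p'}\eta(Q')^{p'}&=\int_Q\sum_{k\ge j}(\zeta_k-\zeta_{k-1})\,\eta(Q_k(y))^{p'-1}\,d\eta(y)\\
&\le\eta(Q)\int_0^\infty\min\bigl\{\eta(Q),C\mathcal B^q\zeta^{-q/p'}\bigr\}^{p'-1}\,d\zeta\le C\mathcal B^{p'}\eta(Q)^{p'/q'}.
\end{align*}
The last integral converges because $q(p'-1)/p'=q/p>1$. Hence $\mathcal T\le C\mathcal B$.
\end{proof}

\begin{remark}
If $\nu\ll\mu$, then the inequality for $\Lipc(\Omega)$ extends to the Newtonian space $N_0^{1,p}(\Omega)$, by the density of $\Lipc(\Omega)$ \cite[Chapter~5]{BB} and Fatou's lemma. Thus Theorem~\ref{t.testing} characterizes the $(q,p,0)$-Hardy--Sobolev inequality of \cite{ILV} in $X$ for all $q\ge p$. If $d(x,\Omega^c)^\beta$ is comparable in $\Omega$ to a $p$-admissible weight $w$, then the theorem applied in $(X,d,w\,d\mu)$ characterizes the $(q,p,\beta)$-Hardy--Sobolev inequality.
\end{remark}

\section{Special cases and examples}\label{s.special}

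Let now $X=\R^n$ with the Lebesgue measure, and let $\D_k$ consist of the cubes of diameter $2^{-k}$ in the grid fixed in the introduction. The two normalizations of $W$ differ by a constant factor, which only changes $\kappa$.

\begin{proof}[Proof of Theorems~\ref{t.intro} and~\ref{t.intro_qadd}]
For $p<n$ we have $I(x,r,R)\approx r^{(p-n)/(p-1)}$. Since $\Omega_R\subset\Omega_r$, it is enough to take $R=r$ in $\mathcal B$. Theorem~\ref{t.intro} thus follows from Theorems~\ref{t.testing} and~\ref{t.wolff}.

If $r_i<\infty$, let $\varphi\in\Lipc(V_i)$ be a $C/r_i$-Lipschitz cutoff function which equals one in $B(x_i,r_i)$. The inequalities of H\"older and Sobolev give $\|\nabla(\varphi u)\|_p\le C\|\nabla u\|_p$ for all $u\in\Lipc(\R^n)$. Hence $V_i$ can be replaced by $\R^n$ in Theorem~\ref{t.qadd}, which proves Theorem~\ref{t.intro_qadd}.
\end{proof}

In the next proof we use that Theorem~\ref{t.testing} holds for every $\kappa>0$.

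\begin{proof}[Proof of Corollary~\ref{c.intro}]
Write $d(y)=d(y,F)$ and $d\nu_\alpha=d(y)^{\alpha-n}\,dy$ in $\Omega$. The characterization is Theorem~\ref{t.intro}(i). Condition \eqref{e.aikawa} is trivial for $\alpha=n$. It passes from $\alpha$ to any $\alpha'\in(\alpha,n]$, because $d^{\alpha'-n}\le r^{\alpha'-\alpha}d^{\alpha-n}+r^{\alpha'-n}$. It remains to show that if the inequality holds with $n-p<\alpha<n$, then it holds for some smaller $\alpha'$. Constants may now depend on $H_q(\nu_\alpha,\Omega)$.

Call $Q$ a \emph{boundary cube} if $\dist(Q,F)<\ell(Q)$. The maximal cubes that are not boundary cubes are \emph{Whitney cubes}, and they partition $\Omega$. On a Whitney cube $Q$ we have $d\approx\ell(Q)$ and $h(x)=h(Q)$.

We first show that, for a small $\delta>0$, every boundary cube $Q$ with $\omega_Q\le\delta$ contains a Whitney cube $Q'$ with $\ell(Q')\ge c\ell(Q)$. Let $x$ be the center of $Q$ and $t=\ell(Q)/2$. There is $v\in\Lipc(B(x,2t))$ with $0\le v\le1$, $v=1$ on $F\cap\overline B(x,t)$ and $\|\nabla v\|_p^p\le C\delta^{p-1}t^{n-p}$. If $\delta$ is small, then \eqref{e.friedrichs} shows that $v\le\frac14$ on at least half of $Q\cap B(x,t/2)$. Let $\varphi\in\Lipc(B(x,t))$ be a $C/t$-Lipschitz cutoff function equal to one in $B(x,t/2)$. Testing \eqref{e.HS} with $\varphi(1-2v)_+\in\Lipc(\Omega)$ gives $t^n(\sup_Qd)^{\alpha-n}\le Ct^\alpha$. Since $\alpha<n$, we get $\sup_Qd\ge ct$, and $Q'$ exists. Note that $h(Q')\le h(Q)+C$.

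For a boundary cube $Q_0$, let $\mathcal G(Q_0)$ be the family of boundary cubes $Q\subset Q_0$ with $h(Q)\le h(Q_0)+1$. We claim that, for some $M>1$ independent of $Q_0$,
\begin{equation}\label{e.packing}
\sum_{Q\in\mathcal G(Q_0)}\ell(Q)^\alpha\le M\ell(Q_0)^\alpha.
\end{equation}
Consider first the cubes $Q\in\mathcal G(Q_0)$ with $\omega_Q\le\delta$. Each associated Whitney cube $Q'$ occurs a bounded number of times, satisfies $\nu_\alpha(Q')\approx\ell(Q)^\alpha$, and by \eqref{e.clock} lies in $\{y\in Q_0:W(y,\ell(Q_0))\le C\}$. By Theorem~\ref{t.testing} with $\kappa=C$, these cubes contribute at most $C\ell(Q_0)^\alpha$. Any other cube in $\mathcal G(Q_0)$ lies at most $1+1/\delta$ generations below one of them or below $Q_0$. This proves \eqref{e.packing}.

Let $S_j$ be the part of the sum in \eqref{e.packing} coming from cubes at least $j$ generations below $Q_0$. Each such cube belongs to $\mathcal G(Q)$ for some $Q\in\mathcal G(Q_0)$ exactly $j$ generations below $Q_0$. Hence $S_j\le M(S_j-S_{j+1})$, and so $S_j\le M(1-1/M)^j\ell(Q_0)^\alpha$. It follows that \eqref{e.packing} holds, with a larger $M$, for some $\alpha'\in(n-p,\alpha)$.

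If $y\in Q_0\cap\Omega$ and $h(y)\le h(Q_0)+1$, then the parent of the Whitney cube containing $y$ belongs to $\mathcal G(Q_0)$. Therefore
\[
\nu_{\alpha'}(\{y\in Q_0\cap\Omega:h(y)\le h(Q_0)+1\})\le C\ell(Q_0)^{\alpha'}.
\]
This bound also holds when $Q_0$ is not a boundary cube, since then $d\ge\ell(Q_0)$ in $Q_0$. Cover $B(x,r)$ by boundedly many cubes $Q_0$ with $r/16<\ell(Q_0)\le r/8$. By \eqref{e.clock}, we obtain $\nu_{\alpha'}(B(x,r)\cap\Omega_r)\le Cr^{\alpha'}$ if $\kappa$ is small enough. Theorem~\ref{t.testing} now gives the inequality for $q=p\alpha'/(n-p)$.
\end{proof}

The two classical situations are the extreme cases of our results. If $F$ is uniformly $p$-fat, that is, $\omega(x,t)\ge c$ for all $x\in F$ and $t>0$, then \eqref{e.omegaQ} gives $\omega(x,t)\ge c$ whenever $t\ge Cd(x,F)$. Thus the distance to $F$ is a Wiener radius, and $r_i\approx d(x,F)$ on $U_i$. If $F$ has capacity zero, then $\Omega_r=\Omega$ and \eqref{e.aikawa} is Aikawa's condition, as in \cite{LV}. In general, a Wiener radius cannot be replaced by the distance or by the capacitary distance, as the last example shows.

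\begin{example}
Let $p=n\ge2$ and $\Omega=\R^n\setminus\overline B(0,1)$, and let $|x|\ge4$. Then $\omega(x,t)=0$ for $t<|x|-1$ and $\omega(x,t)\le C/\log t$ for $t\ge|x|-1$, while $\omega(x,t)\approx1/\log t$ for $t\ge2|x|$. Hence $\varrho(x)=|x|^2$ is a Wiener radius on $\{|x|\ge4\}$. On the other hand, $d(x,F)\approx|x|$, and for each $\delta>0$ the capacitary distance $\inf\{t:\omega(x,t)\ge\delta\}$ is infinite when $|x|$ is large.

Let $\nu$ be the normalized Lebesgue measure on $B(x_0,|x_0|/2)$, where $|x_0|$ is large. Since $m(Q)\approx1$ for all cubes, \eqref{e.norm} and duality give $H_1(\nu,\Omega)^{n/(n-1)}\approx\log|x_0|$. Truncating the potentials at the distance would give a bounded quantity, and truncating at the capacitary distance would give $\infty$.
\end{example}

\end{document}
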